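# Ideals generated by closed sets: a short proof of almost minimality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $I$ be a $\sigma$-ideal on the reals, $\sigma$-generated by closed sets. I give a short ZFC proof of Zapletal's theorem that the poset of $I$-positive Borel sets is proper and that every model strictly between the ground model and its generic extension is a Cohen extension. The proof runs the properness argument along a tree, taking a disjoint refinement in a Boolean algebra at each node.

## 0. Introduction

A $\sigma$-ideal $I$ on the reals determines a forcing $P_I$, whose conditions are the Borel sets outside $I$, ordered by inclusion. The Sacks, Miller and Cohen forcings all come from ideals $\sigma$-generated by closed sets. The first two give minimal extensions and the third does not. Zapletal [Z1, Theorem 0.1] proved that in this class Cohen reals are the only obstruction to the minimality of the generic real. He assumed large cardinals and a projective generating collection. I will prove the following form of his theorem, which needs neither assumption.

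**0.1. Theorem.** (ZFC) *Let $I$ be a $\sigma$-ideal $\sigma$-generated by closed sets. Then $P_I$ is proper, and its generic extension $V[G]$ equals $V[r_{gen}]$ for a single real $r_{gen}$. Suppose that $W$ is a model of ZFC with $V\subseteq W\subseteq V[G]$, for instance $W=V[s]$ for a real $s\in V[G]$. Then $W=V$, or $W$ is an extension of $V$ by one Cohen real, or $W=V[G]$.*

In [Z1] the trivial extension is counted among the Cohen extensions. The proof there first shows that an intermediate model other than $V[G]$ is a c.c.c. extension. This takes $<\omega_1$-properness, an $\omega_1$-tower of models under the continuum hypothesis, projective uniformization, and a projective version of Solecki's covering theorem [S]. A second argument then identifies the c.c.c. case with Cohen forcing. The version in [Z2, Theorem 4.1.7] treats universally Baire ideals and also uses large cardinals.

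Sabok and Zapletal [SZ, Theorem 1.7] removed both assumptions for models of the form $V[s]$, with a finer conclusion about Borel degrees that I do not pursue. Pol and Zakrzewski [PZ] gave a classical proof of the associated dichotomy for Borel functions. These two arguments work with a function representing $s$, improve its topological behavior on a positive set, and analyze it by Baire category. (My account of the methods of [PZ] and of the last section of [SZ] is from memory.)

The simplification here comes from dividing the cases according to whether the Boolean algebra of $W$ has a countable dense set somewhere. If it does, the extension is Cohen or trivial at once. If it does not, every countable family in the algebra has a disjoint refinement, and this is all that a countably branching fusion needs in order to recover the generic real. The same fusion proves properness. No covering theorem, uniformization, change of topology, or representation of names by functions is used.

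The ingredients have earlier sources. Lemma 1.1, and the way closed sets are avoided in Lemma 1.3, come from [Z1]. Trees of positive sets appear in [S] and [SZ]. Recovering a generic real by separating the successors of each node is the usual minimality argument for Sacks and Miller forcing, and [SZ] carries it out for other tree forcings with disjoint open sets. Lemma 1.4 is an elementary case of the theory of disjoint refinements, for which see [BSV]. My contribution is to use that lemma for the separation. All four of these lemmas and definitions, 1.1 to 1.4, are given in full below.

Reals are elements of $\mathbb R=\omega^\omega$, and $N_{n,m}=\{x\in\mathbb R:x(n)=m\}$. Fix a recursive enumeration $\langle O_n:n\in\omega\rangle$ of the basic open sets. Throughout, $I$ is a $\sigma$-ideal such that $\mathbb R\notin I$ and every set in $I$ is covered by countably many closed sets in $I$. A set is *positive* if it is not in $I$. A *countable model* is a countable elementary submodel of a large $H_\theta$ with $I$ as an element. Conditions are identified with their images in the Boolean completion of $P_I$, and a generic filter with the ultrafilter it generates there. I use two textbook facts about forcing.

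- Every ZFC model between $V$ and $V[G]$ has the form $V[G\cap\mathbb B]$ for a complete subalgebra $\mathbb B\in V$ of the completion of the forcing [J, Lemma 15.43].
- A generic extension by a countable poset is either trivial or an extension by one Cohen real, since every countable atomless poset is equivalent to Cohen forcing.

## 1. The results

**1.1. Lemma.** *Let $M$ be a countable model or $V$ itself, and let $g\subseteq P_I\cap M$ be an $M$-generic filter. There is a real $r$ such that for every Borel set $B\in M$,*
$$r\in B\iff B\in g.$$
*When $M=V$, the set $B$ on the left is reinterpreted in $V[g]$ from its code.*

*Proof.* Let $\langle B_n:n\in\omega\rangle\in M$ be a sequence of Borel sets with union $B$. Since $I$ is a $\sigma$-ideal, the conditions that are disjoint from $B$ or contained in some $B_n$ form a dense set, which belongs to $M$. Hence $B\in g$ if and only if some $B_n\in g$. In particular, $g$ contains exactly one piece of each countable Borel partition of $\mathbb R$ in $M$.

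Let $r(n)$ be the unique $m$ with $N_{n,m}\in g$. The equivalence then holds for the sets $N_{n,m}$. By the previous paragraph, it passes to complements and to unions of sequences in $M$. Induction on the Borel codes in $M$ completes the proof. ∎

For a $V$-generic filter $G$, call this real $r_{gen}$. Each of $G$ and $r_{gen}$ is defined from the other, so $V[G]=V[r_{gen}]$.

**1.2. Definition.** Let $M$ be a countable model, let $\langle D_k:k\in\omega\rangle$ list the dense subsets of $P_I$ that belong to $M$, and let $B\in P_I\cap M$. A *scheme below $B$* consists of a tree $T\subseteq\omega^{<\omega}$ and conditions $B_t\in P_I\cap M$ for $t\in T$, such that $B_\emptyset=B$ and for all $t\in T$ and $n\in\omega$:

1. $t^\frown n\in T$ if and only if $B_t\cap O_n$ is positive;
2. if $t^\frown n\in T$, then $B_{t^\frown n}\subseteq B_t\cap O_n$ and $B_{t^\frown n}\in D_{|t|}$.

Write $T_k$ for the $k$-th level of $T$. The *fusion* of the scheme is the Borel set
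$$C=\bigcap_{k\in\omega}\ \bigcup_{t\in T_k}B_t\subseteq B.$$

Schemes exist below every $B\in P_I\cap M$: choose the conditions level by level, using elementarity to stay in $M$.

**1.3. Lemma.** *The fusion $C$ of any scheme is positive, and each set $\{B_t:t\in T_k\}$ is predense below $C$. Consequently $P_I$ is proper.*

*Proof.* Given closed sets $F_k\in I$ for $k\in\omega$, I will find a point of $C$ outside all of them. Start with $t_0=\emptyset$ and suppose that $t_k\in T_k$ has been chosen. Since $F_k$ is closed, the positive set $B_{t_k}\setminus F_k$ is the union of the sets $B_{t_k}\cap O_n$ with $O_n\cap F_k=\emptyset$. One of these is positive. For such an $n$, let $t_{k+1}=t_k{}^\frown n$. Then $B_{t_{k+1}}$ belongs to $D_k$ and misses $F_k$.

The decreasing sequence $\langle B_{t_k}:k\in\omega\rangle$ generates an $M$-generic filter. The real given by Lemma 1.1 lies in every $B_{t_k}$, and therefore in $C\setminus\bigcup_kF_k$. Thus $C$ is positive.

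Any positive Borel subset of $C$ is covered by the countably many sets $B_t$ with $t\in T_k$, so it meets one of them in a positive set. This proves predensity. Since $\{B_t:t\in T_{k+1}\}\subseteq D_k\cap M$ for every $k$, the condition $C\subseteq B$ is a master condition for $M$. As $M$ and $B\in P_I\cap M$ were arbitrary, $P_I$ is proper. ∎

Call a nonzero element $b$ of a Boolean algebra $\mathbb B$ *separable* if the algebra $\mathbb B\restriction b$ has a countable dense subset.

**1.4. Lemma.** *Suppose that no element below $b\in\mathbb B$ is separable. For any countable indexed family of nonzero elements $b_n\le b$, there are pairwise disjoint nonzero elements $c_n\le b_n$.*

*Proof.* We may assume that the index set is $\omega$. Choose the $c_n$ recursively, keeping all the remainders
$$b^n_m=b_m-\bigvee_{i<n}c_i\qquad(m\in\omega)$$
nonzero. At stage $n$, the element $b^n_n$ is not separable, so there is a nonzero $c_n\le b^n_n$ that lies above none of the countably many elements $b^n_m$. This $c_n$ is below $b_n$ and disjoint from the earlier $c_i$. Each new remainder $b^n_m-c_n$ is nonzero. ∎

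Now let $\mathbb B$ be a complete subalgebra of the completion of $P_I$, and let $\dot H$ be the name for $\dot G\cap\mathbb B$. For $A\in P_I$, let $\pi(A)$ be the least element of $\mathbb B$ above $A$. The map $\pi$ is monotone, and it has the following property.

$(*)$ *If $c\in\mathbb B$ and $0<c\le\pi(A)$, then some condition $A'\subseteq A$ satisfies $A'\le c$.*

Indeed, otherwise $A\le\neg c$, whence $\pi(A)\le\neg c$, which is impossible.

**1.5. Lemma.** *If $B\in P_I$ and no element of $\mathbb B$ below $\pi(B)$ is separable, then some condition $C\subseteq B$ forces $\dot r_{gen}\in V[\dot H]$.*

*Proof.* Take a countable model $M$ containing $B$ and $\mathbb B$. Build a scheme below $B$ with one more requirement:

3. for each $t\in T$, the elements $\pi(B_{t^\frown n})$, where $t^\frown n\in T$, are pairwise disjoint.

Suppose that $B_t\in M$ has been chosen, and let $n$ range over the numbers for which $B_t\cap O_n$ is positive. Lemma 1.4 gives pairwise disjoint nonzero elements $c_n\le\pi(B_t\cap O_n)$ of $\mathbb B$. By $(*)$ and the density of $D_{|t|}$, there are conditions $B_{t^\frown n}\subseteq B_t\cap O_n$ in $D_{|t|}$ with $B_{t^\frown n}\le c_n$. Then $\pi(B_{t^\frown n})\le c_n$, so (2) and (3) hold at $t$. By elementarity, a sequence of conditions with these properties can be found in $M$, and its terms then belong to $M$. This completes the construction.

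Let $C$ be the fusion of the scheme, which is a condition by Lemma 1.3. Let $G$ be a generic filter containing $C$, and put $H=G\cap\mathbb B$. By predensity, each level $T_k$ contains a node $t_k$ with $B_{t_k}\in G$, and hence with $\pi(B_{t_k})\in H$. By (3) and the monotonicity of $\pi$, the elements $\pi(B_t)$ for $t\in T_k$ are pairwise disjoint. So $t_k$ is the *only* node $t\in T_k$ with $\pi(B_t)\in H$. The scheme and $\pi$ are in $V$, and therefore $\langle t_k:k\in\omega\rangle\in V[H]$.

For each $n$, the conditions contained in one of the sets $N_{n,m}$, $m\in\omega$, form a dense set in $M$, say $D_k$. The condition $B_{t_{k+1}}$ belongs to $D_k\cap G$, so $r_{gen}(n)$ is the unique $m$ with $B_{t_{k+1}}\subseteq N_{n,m}$. Thus $r_{gen}\in V[H]$. ∎

*Proof of Theorem 0.1.* Lemma 1.1 gives $V[G]=V[r_{gen}]$, and Lemma 1.3 gives properness. Write $W=V[G\cap\mathbb B]$ for a complete subalgebra $\mathbb B\in V$. Work in $V$, and let $B\in P_I$ be arbitrary.

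If some $c\le\pi(B)$ in $\mathbb B$ is separable, use $(*)$ to find a condition $C\subseteq B$ below $c$. It forces $V[\dot H]$ to be a generic extension of $V$ by a countable dense subset of $\mathbb B\restriction c$, and so to be $V$ or a Cohen extension of $V$. If there is no such $c$, Lemma 1.5 gives a condition $C\subseteq B$ forcing $V[\dot H]=V[\dot G]$.

The conditions forcing the conclusion of the theorem for $V[\dot H]$ are therefore dense, and $G$ contains one of them. ∎

Finally, the theorem transfers to an ideal $I$ $\sigma$-generated by closed sets on any Polish space $X$. There is a continuous bijection $h$ from a closed set $Y\subseteq\omega^\omega$ onto $X$, and it is a Borel isomorphism [K, 7.9 and 15.2]. The ideal $J=\{A\subseteq\omega^\omega:h[A\cap Y]\in I\}$ is $\sigma$-generated by closed sets, because $h$ is continuous and the complement of $Y$ is $F_\sigma$. The poset $P_I$ is isomorphic to the dense part of $P_J$ consisting of the subsets of $Y$, so Theorem 0.1 for $J$ gives the result for $I$.

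## References

[BSV] B. Balcar, P. Simon and P. Vojtáš, *Refinement properties and extensions of filters in Boolean algebras*, Trans. Amer. Math. Soc. **267** (1981), 265–283.

[J] T. Jech, *Set Theory*, third millennium edition, Springer, Berlin, 2003.

[K] A. S. Kechris, *Classical Descriptive Set Theory*, Springer, New York, 1995.

[PZ] R. Pol and P. Zakrzewski, *On Borel mappings and $\sigma$-ideals generated by closed sets*, Adv. Math. **231** (2012), 651–663.

[S] S. Solecki, *Covering analytic sets by families of closed sets*, J. Symbolic Logic **59** (1994), 1022–1031.

[SZ] M. Sabok and J. Zapletal, *Forcing properties of ideals of closed sets*, J. Symbolic Logic **76** (2011), 1075–1095. Numbering follows arXiv:1001.2819.

[Z1] J. Zapletal, *Forcing with ideals generated by closed sets*, Comment. Math. Univ. Carolin. **43** (2002), 181–188; arXiv:math/0109026.

[Z2] J. Zapletal, *Forcing Idealized*, Cambridge Tracts in Mathematics 174, Cambridge University Press, Cambridge, 2008.
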